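\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\GL}{\mathrm{GL}}
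\newcommand{\ED}{\mathrm{EDdegree}_{\mathrm{gen}}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\bl}{{\boldsymbol\lambda}}

\begin{document}

\title{Asymptotics of degrees and ED degrees of GL-varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A GL-variety is a family of varieties of tensors $X_n$, one for each dimension $n$, which is compatible with all linear maps. We determine the growth of the degree and of the generic Euclidean Distance degree (ED degree) of every irreducible GL-variety of tensors of a fixed order.

We attach to the family two integers $a$ and $\kappa$, defined by the dual defect and by partial Gauss maps. The degree, the degree of the dual variety and the generic ED degree of $X_n$ are all equal to $n^{(\kappa+o(1))\binom na}$.

When $\kappa=0$, the $\binom na$-th roots of the degree and of the generic ED degree converge to algebraic numbers. As applications, we characterize the families whose degree stabilizes, and we compute the growth for forms of bounded strength and for sums of powers.
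\end{abstract}

\maketitle

\section{Introduction}

Most varieties of tensors are defined without reference to the dimension of the underlying vector space. They form families $X_n\subset P(\C^n)$, where $P$ is a polynomial functor such as $V\mapsto V^{\otimes d}$ or $V\mapsto S^dV$, and every linear map $\C^n\to\C^{n'}$ sends $X_n$ to $X_{n'}$. Such a family is called a {\it GL-variety} \cite{Dra,BDES}. Examples include Segre and Veronese varieties, Grassmannians, their secant varieties, tensor network varieties, and the varieties of tensors of bounded slice rank, partition rank or strength.

Ottaviani, Sodomaco and Ventura \cite{OSV} proposed to study how the degree, the degree of the dual variety and the {\it ED degree} \cite{DHOST} behave along families of varieties, and they found asymptotic formulas and stabilization results for Segre products. Here we address this problem for all GL-varieties, taking the ED degree with respect to a general inner product.

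The dimension of $X_n$ is eventually a polynomial in $n$, by the Shift Theorem of Bik, Draisma, Eggermont and Snowden \cite{BDES}. Less is known about degrees. Nagel and R\"omer \cite{NR} proved that the degree has an exponential growth rate along symmetric chains of ideals in the entries of a $c\times n$ matrix, with $c$ fixed. Graziani \cite{Gra} proved that the generic ED degree of $\bigcup_{L\in\Sigma}L\otimes\C^n$, where $\Sigma$ is a fixed subvariety of a Grassmannian, is eventually a polynomial in $n$. There are also exact formulas for special families, such as tensor trains \cite{RS}. In all these cases the tensors are built from boundedly many vectors. The points of a general GL-variety are built from tensors of higher order, and the polynomial operations that combine them have large kernels and base loci. To our knowledge, the growth of the degree was not known in this generality.

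The answer depends on two non-negative integers (Definition \ref{def: invariants}). The first, $a$, is the order of growth of the dimension minus the dual defect of $\PP(X_n)$. The second, $\kappa$, measures how much the parts of high weight of the tangent spaces of $X$ move. In the next two statements, $P$ is homogeneous of positive degree and $X\subset P$ is an irreducible GL-variety different from $0$ and $P$.

\begin{theorem*}[{\bf Theorem \ref{thm: main}}]
As $n\to+\infty$, the three numbers $\deg(X_n)$, $\deg(X_n^\vee)$ and $\ED(X_n)$ are all equal to
\[
n^{(\kappa+o(1))\binom na}\,.
\]
The same holds, uniformly, for all non-zero polar degrees of $X_n$. If $a=0$, all these numbers lie between two positive multiples of $n^\kappa$.
\end{theorem*}

When $\kappa=0$ the leading term is of lower order, and it may be different for the degree and for the ED degree.

\begin{theorem*}[{\bf Theorem \ref{thm: exponential}}]
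Assume $\kappa=0$ and $a\ge1$. There are algebraic numbers $1<\rho_0\le\rho_1$ such that
\[
\lim_{n\to+\infty}\deg(X_n)^{1/\binom na}=\rho_0\,,\qquad \lim_{n\to+\infty}\ED(X_n)^{1/\binom na}=\rho_1\,.
\]
\end{theorem*}

The number $\rho_0$ is the maximum of a monomial on a rational polytope (Proposition \ref{prop: polytope}). In the remaining case $a=\kappa=0$, both degrees stabilize (Corollary \ref{cor: stabilization}). Thus, unless it is eventually constant, the logarithm of either degree is asymptotic to $c\,n^a$ or to $c\,n^a\log n$, with $c>0$ and $a$ an integer. There is no intermediate growth, and no oscillation on this scale. The constants can be computed in concrete cases.

\begin{theorem*}[{\bf Corollaries \ref{cor: strength} and \ref{cor: powers}}]
Fix $a,r\ge1$, and let $g_1,\dots,g_r$ range over the forms of degree $a$ in $n$ variables.
\begin{enumerate}
\item[$(i)$] Let $X_n$ be the closure of the set of forms $g_1h_1+\dots+g_rh_r$ of degree $d>2a$. The logarithms of $\deg(X_n)$, $\deg(X_n^\vee)$ and $\ED(X_n)$ are asymptotic to $r(d-2a)\binom na\log n$.
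\item[$(ii)$] Let $X_n$ be the closure of the set of forms $g_1^k+\dots+g_r^k$, where $k\ge2$. The logarithm of $\deg(X_n)$ is asymptotic to $r\binom na\log k$.
\end{enumerate}
\end{theorem*}

We do not use a formula for the degree of $X_n$. Instead we compare $X_n$ with a {\it free model}, in which the tensors parametrizing $X_n$ are treated as vectors without further structure. Up to a negligible error, $X_n$ is a projection of its free model, and this gives the upper bounds. The main point is that the projection loses almost nothing. For the first theorem we prove this by a degeneration that does not lower the rank of the second fundamental form, which lets us reach the dual variety. For the second, we degenerate a linear section of $X_n$ to a product of many small free models, using almost all the variables.

The paper is organized as follows. In \S\ref{sec: prelim} we define $a$ and $\kappa$ and collect some monotonicity properties of polar degrees. In \S\ref{sec: graph} we write a GL-variety as a graph and read the two invariants from it. The first theorem is proved in \S\ref{sec: polar}. The second is proved in \S\ref{sec: exp}, which ends with two open questions.

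\section{Preliminaries}\label{sec: prelim}

We work over $\C$ and write $[n]\coloneqq\{1,\dots,n\}$. A {\it polynomial functor} $P$ is a finite direct sum of Schur functors $S_\lambda$. Its part of degree $b$ is denoted by $P_b$, and $P_{<b}$, $P_{\le b}$, $P_{>b}$ have the obvious meaning. For a partition $\lambda$ of $b$, let $M_\lambda\subset S_\lambda\C^b$ be the space of weight $(1,\dots,1)$ and set $f^\lambda\coloneqq\dim M_\lambda$. Then $\dim S_\lambda\C^n\sim f^\lambda\binom nb$.

\begin{definition}[{\bf GL-varieties}]
A {\it GL-variety} $X\subset P$ assigns to each finite-dimensional vector space $V$ a closed subvariety $X(V)\subset P(V)$, so that $P(g)$ maps $X(V)$ to $X(V')$ for every linear map $g\colon V\to V'$. It is {\it irreducible} if every $X(V)$ is. We set $X_n\coloneqq X(\C^n)$. A family of morphisms indexed by $V$ is {\it natural} if it commutes with all linear maps $V\to V'$.
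\end{definition}

Unless stated otherwise, $P$ is homogeneous of degree $d\ge1$ and $X\subset P$ is irreducible and different from $0$ and $P$. Then $X_n$ is a cone, and its degree, dual variety and dual defect are those of $\PP(X_n)$. Tensors in $V_1\otimes\dots\otimes V_k$ are included, by taking each $V_i$ to be a fixed space or a sum of copies of $V$. Implied constants may depend on $X$.

\begin{definition}[{\bf The invariants $a$ and $\kappa$}]\label{def: invariants}
Let $h(n)$ be the dimension of $\PP(X_n)$ minus its dual defect. We denote by $a$ the least non-negative integer such that $h(n)=O(n^a)$.

Let $U=\C^d$. At a general point $x\in X_n$, the tangent space $T_x$ of $X(\C^n\oplus U)$ is graded by the action of the scalars on $U$. The {\it $b$-th partial Gauss map} sends $x$ to the sum of the parts of $T_x$ of weight at least $b$. Let $\tau_b(n)$ be the dimension of its image, and set
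\[
\kappa\coloneqq\lim_{n\to+\infty}\binom na^{-1}\sum_{b>a}\tau_b(n)\,.
\]
By Proposition \ref{prop: invariants}, this limit exists and is an integer.
\end{definition}

We need polar degrees for affine varieties which are not cones. Up to indexing, these are the linear optimization bidegrees of \cite{MRWW}.

\begin{definition}[{\bf Polar degrees}]
Let $Y\subset\C^N$ be smooth, irreducible and locally closed, of dimension $D$. Let $\cL$ be the space of functions on $Y$ spanned by $1$ and the coordinates. We call such an $\cL$ an {\it embedding space}. For $0\le j\le D$ and $k=D-j$, the {\it polar degree} $\mu_j(\cL)$ is the number of solutions $(x,y)\in Y\times\C^k$ of
\begin{equation}\label{eq: system}
g_1(x)=\dots=g_k(x)=0\,,\qquad df_0(x)+y_1\,df_1(x)+\dots+y_k\,df_k(x)=0\,,
\end{equation}
for general $f_l,g_l\in\cL$. For real $t\ge0$ we set $\pol_t(\cL)\coloneqq\sum_j\mu_j(\cL)\,t^j$.
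\end{definition}

The incidence variety of \eqref{eq: system} is a vector bundle over $Y\times\C^k$, of the same dimension as the space of systems. Hence the solutions of a general system are simple and lie over any prescribed dense open subset of $Y$. Moreover, no system has more than $\mu_j(\cL)$ isolated solutions.

Let $\cN=\{(x,\xi)\in Y\times(\C^N)^*\mid \xi|_{T_xY}=0\}$ be the conormal variety. Let $\overline\cN$ be its closure in $\PP^N\times\PP^N$, with hyperplane classes $H$ and $H'$. Let $\widetilde Y\to\overline Y\subset\PP^N$ be a projective birational model on which the tangent spaces of $Y$ extend to a subbundle $T$ of the trivial bundle $\C^N$. Then
\begin{equation}\label{eq: chern}
\mu_j(\cL)=\int_{\overline\cN}H^{D-j}H'^{\,N-D+j}=\int_{\widetilde Y}c_j(T^*)\,H^{D-j}\,.
\end{equation}
On an irreducible subvariety of a product of affine spaces, a product of hyperplane classes is non-zero exactly when the function field has a transcendence basis with the corresponding number of coordinates from each factor. The image of $\cN$ in $(\C^N)^*$ has dimension $N-D+h$, where the {\it Hessian rank} $h$ is the largest rank of the Hessian of a function of $\cL$ at one of its critical points. Therefore $\mu_j(\cL)\ne0$ if and only if $0\le j\le h$.

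If $Y$ is dense in $X_n$, the $\mu_j$ are the classical polar degrees of $\PP(X_n)$ and $h=h(n)$. In this case
\[
\mu_0=\pol_0=\deg(X_n)\,,\qquad \mu_h=\deg(X_n^\vee)\,,\qquad \pol_1=\ED(X_n)\,,
\]
where the last equality is \cite[Theorem 5.4]{DHOST}.

For embedding spaces $\cL$ on $Y$ and $\cL'$ on $Y'$, we write $\cL\boxplus\cL'$ for their sum on $Y\times Y'$. We denote by $\Aff$ the space of affine-linear functions on an affine space.

\begin{lemma}\label{lem: monotone}
Let $\cL$ be an embedding space on $Y$.
\begin{enumerate}
\item[$(i)$] Let $\cM$ be an embedding space on $Y$, and let $\sigma_\eta$ be automorphisms of $Y$. If every element of $\cM$ is a limit, as $\eta\to0$, of elements of $\sigma_\eta^*\cL$, then $\mu_j(\cM)\le\mu_j(\cL)$. In particular this holds if $\cM\subset\cL$.
\item[$(ii)$] Let $Y'$ be a component of the zero set of some elements of $\cL$ whose differentials are independent along $Y'$. Then $\mu_j(\cL|_{Y'})\le\mu_j(\cL)$.
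\item[$(iii)$] We have $\mu_{j+j'}(\cL\boxplus\cL')\ge\mu_j(\cL)\,\mu_{j'}(\cL')$ and $\mu_j(\cL\boxplus\Aff)=\mu_j(\cL)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Simple solutions persist under small perturbations, which gives $(i)$. For $(ii)$, take a general system for $\cL|_{Y'}$ and append the equations of $Y'$ both to the $g_l$ and to the $f_l$. For the inequality in $(iii)$, concatenate two general systems and add their functions $f_0$. Finally, in a general system on $Y\times\C^c$, we may use $c$ of the $g_l$ to eliminate the coordinates of $\C^c$, and the derivatives along $\C^c$ to eliminate $c$ of the $y_l$. What is left is a general system for $\cL$ if $k\ge c$, and there are no solutions if $k<c$.
\end{proof}

\section{GL-varieties as graphs}\label{sec: graph}

The only structural result on GL-varieties that we use is the following. It holds for any irreducible GL-variety in any polynomial functor.

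\begin{theorem}[{\bf Shift Theorem, \cite[\S5]{BDES}}]\label{thm: shift}
There are an integer $m$, a dense affine open subset $B\subset X_m$ and a polynomial functor $Q$ with $Q_0=0$, such that the preimage of $B$ in $X(\C^m\oplus V)$ is naturally isomorphic to $B\times Q(V)$.
\end{theorem}

In particular $\dim X_n$ is a polynomial in $n$ for $n\ge m$. We may assume that $B$ is smooth, with trivial tangent bundle. Write $P(\C^m\oplus V)=P(\C^m)\oplus P'(V)$. At a point $(b_0,0)$, the derivative along $Q$ of the embedding $B\times Q\to B\times P'$ is a natural injection $Q\to P'$. Choose a complement, so that $P'=Q\oplus R$. The $Q_c$-component of the embedding is the sum of a linear endomorphism of $Q_c$, invertible near $b_0$, and a polynomial in $Q_{<c}$. After shrinking $B$, the $Q$-component is thus a natural automorphism of $B\times Q$. We conclude that {\it $X(\C^m\oplus V)$ is the closure of the graph of a natural map}
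\[
\psi\colon B\times Q(V)\to R(V)\,.
\]
The map $\psi$ has degree at most $d$ on $Q(V)$, and its coefficients lie in a finite-dimensional subspace of $\cO(B)$ independent of $V$. We denote by $\cL(V)$ the resulting embedding space on $B\times Q(V)$. Our statements are not affected by replacing $n$ with $n+m$, so from now on $n=\dim V$. Degrees of functions on the product of $B$ with an affine space refer to a fixed closed affine embedding of $B$.

\begin{lemma}[{\bf Polarization}]\label{lem: polarization}
Let $A$ be the product of $B$ and a polynomial functor, and let $\bl=(\lambda_1,\dots,\lambda_p)$ be a list of partitions. Let $f\colon A\times S_{\lambda_1}\times\dots\times S_{\lambda_p}\to R$ be a natural map to a polynomial functor, multilinear in the last $p$ arguments. Write
\[
R_\bl(V_0)\otimes S_{\lambda_1}U_1\otimes\dots\otimes S_{\lambda_p}U_p\subset R(V_0\oplus U_1\oplus\dots\oplus U_p)
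\]
for the isotypic summand of type $\bl$. There is a natural map $\theta\colon A\to R_\bl$ such that
\[
f(z;u_1,\dots,u_p)=\theta(z)\otimes u_1\otimes\dots\otimes u_p\qquad\text{for all } z\in A(V_0),\ u_i\in S_{\lambda_i}U_i\,.
\]
For arbitrary $z\in A(V)$ and $u_i\in S_{\lambda_i}V$, the value $f(z;u_1,\dots,u_p)$ is a linear function of $\theta(z)\otimes u_1\otimes\dots\otimes u_p$.
\end{lemma}

\begin{proof}
For fixed $z\in A(V_0)$, the map $f(z;\cdot)$ is natural in $U_1,\dots,U_p$, so the first claim is Schur's Lemma. For the second, take $V_0=U_1=\dots=U_p=V$ and apply naturality to the sum map $V^{\oplus(p+1)}\to V$.
\end{proof}

\begin{lemma}\label{lem: a}
The invariant $a$ is the least non-negative integer such that $\psi$ is affine-linear on $Q_{>a}$.
\end{lemma}

\begin{proof}
Call this integer $a'$. The Hessian of any element of $\cL(V)$ vanishes on $Q_{>a'}(V)$, which has codimension $O(n^{a'})$. Hence $h=O(n^{a'})$. Suppose $a'\ge1$. Then the second derivative of $\psi$ along some summands $S_\lambda,S_{\lambda'}\subset Q$ with $|\lambda'|\ge|\lambda|=a'$ is not zero. By Lemma \ref{lem: polarization}, at a suitable point every bilinear form on $S_\lambda U_1\times S_{\lambda'}U_2$ occurs as a block of the matrix of second derivatives of an element of $\cL(V)$. Here we may take $\dim U_i\ge n/3$. Subtracting a linear function makes the point critical and does not change this block. So $h\ge cn^{a'}$ for some $c>0$.
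\end{proof}

Set $Z\coloneqq B\times Q_{\le a}$, and write $Q_{>a}=S_{\lambda_1}\oplus\dots\oplus S_{\lambda_\ell}$ with $|\lambda_1|\ge\dots\ge|\lambda_\ell|$. By Lemma \ref{lem: a},
\[
\psi(z,u_1,\dots,u_\ell)=\psi_0(z)+\psi_1(z;u_1)+\dots+\psi_\ell(z;u_\ell)\,,
\]
where $\psi_i$ is linear in $u_i$. Let $\theta_i\colon Z\to R_{\lambda_i}$ be the map attached to $\psi_i$ by Lemma \ref{lem: polarization}. Let $t_i(n)$ be the dimension of the image of $(\theta_1,\dots,\theta_i)$ on $Z(\C^n)$, with $t_0=0$, and set
\[
\Sigma(n)\coloneqq\sum_{i=1}^\ell(|\lambda_i|-a)\bigl(t_i(n)-t_{i-1}(n)\bigr)\,.
\]

\begin{proposition}\label{prop: invariants}
For large $n$ we have $\sum_{b>a}\tau_b(m+n)=\Sigma(n)$, and this is a polynomial in $n$ of degree at most $a$. In particular, $\kappa$ is a non-negative integer. If $\kappa=0$ and $a\ge1$, then the maps $\theta_i$ do not depend on $Q_a$.
\end{proposition}

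\begin{proof}
The space $T_x$ is the graph of $d\psi$. For $b>a$, its vectors of weight at least $b$ lie over the summands $S_{\lambda_i}(V\oplus U)$ with $|\lambda_i|\ge b$. On such a summand $d\psi$ is determined by $\theta_i(z)$, and on $S_{\lambda_i}U$ it equals $\theta_i(z)\otimes\mathrm{id}$. So the $b$-th partial Gauss map has the same fibers as $(\theta_i)_{|\lambda_i|\ge b}$. Summing over $b$ gives the equality.

The closure of the image of $(\theta_1,\dots,\theta_i)$ is an irreducible GL-variety. By Theorem \ref{thm: shift}, $t_i(n)$ is eventually an integer-valued polynomial, and $t_i(n)\le\dim Z(\C^n)=O(n^a)$.

Finally, suppose that the derivative of $\theta_i$ along a summand $S_\lambda\subset Q_a$ is not zero. By Lemma \ref{lem: polarization}, at some point it is injective on $S_\lambda U_1$, where $\dim U_1=n-O(1)$. Then $t_\ell$ has degree $a$, and $\kappa>0$.
\end{proof}

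In examples, $T_x$ may be computed from any parametrization.

\begin{lemma}\label{lem: terracini}
Suppose that $X$ is the closure of the image of a natural map $\varphi\colon A\to P$, where $A$ is a polynomial functor. For $n\ge m$ and general $p\in A(\C^n)$, the map $d\varphi_p\colon A(\C^n\oplus U)\to T_{\varphi(p)}$ is onto.
\end{lemma}

\begin{proof}
In weight zero this is generic smoothness. Let $Q'_b(U)$ be the part of $Q(\C^{n-m}\oplus U)$ of weight $b>0$. The $Q'_b$-component of $\varphi$ is the sum of a linear function of the variables of weight $b$ and a function of the variables of smaller weight. If the linear part were not onto for general $p$, it would miss a Schur functor of degree $b$. There are only $O((\dim U)^{b-1})$ variables of smaller weight, so $\varphi$ would not be dominant for large $U$.
\end{proof}

\section{Asymptotics of polar degrees}\label{sec: polar}

In this section we bound the sum of the polar degrees from above, and each non-zero polar degree from below.

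\begin{proposition}\label{prop: upper}
We have $\log\pol_1(\cL(V))\le\Sigma(n)\log n+O(n^a)$.
\end{proposition}

\begin{proof}
Let $s=\dim Z(V)=O(n^a)$ and $N_i=\dim S_{\lambda_i}V$. Let $\cL_i$ be the span of $1$ and of the coordinates of $\theta_i$. Let $\cL_0$ be the space of functions of degree at most $c$ on $Z(V)$. We choose $c$, independent of $n$, so that $\cL_0$ contains the coordinates of $z$, $\psi_0$ and $\theta_i$, together with their first derivatives. By Lemma \ref{lem: polarization},
\[
\cL(V)\subset\cL_0+\sum_i\cL_i\otimes(S_{\lambda_i}V)^*\,.
\]
Take a compactification $\overline Z$ of $Z(V)$ on which each $\cL_i$ generates a line bundle $L_i$. The projective bundle $\PP$ of rank one quotients of $L_0\oplus\bigoplus_iL_i^{\oplus N_i}$ compactifies $B\times Q(V)$. Let $\zeta$ be its tautological class, and let $\omega$ be the hyperplane class of $\PP^k\supset\C^k$.

On $\PP\times\PP^k$, the system \eqref{eq: system} consists of $k$ equations of class $\zeta$, of $N_i$ derivatives along $S_{\lambda_i}V$ of class $\omega+L_i$, and of $s$ derivatives along $Z(V)$ of class $\omega+\zeta+L_0$. All these classes are globally generated, so their product bounds the number of isolated solutions. Summing over $k$ and comparing coefficients,
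\begin{align*}
\pol_1(\cL(V))&\le\int_\PP\frac{(1+\zeta+L_0)^s}{1-\zeta}\prod_i(1+L_i)^{N_i}\le3^s\int_\PP\frac{\prod_i(1+L_i)^{N_i}}{(1-\zeta)(1-L_0)}\\
&\le3^s\int_{\overline Z}\frac1{(1-L_0)^2\prod_i(1-L_i)^{2N_i}}\,.
\end{align*}
The last step uses that $(1-\zeta)^{-1}$ pushes forward to $(1-L_0)^{-1}\prod_i(1-L_i)^{-N_i}$.

The last integral involves at most $(s+1)^\ell$ numbers $L_0^{j_0}\cdots L_\ell^{j_\ell}$. By B\'ezout's Theorem each is at most $c^s\deg B$, and it vanishes unless $j_1+\dots+j_i\le t_i(n)$ for all $i$. Since the $|\lambda_i|$ are non-increasing, these inequalities imply $\sum_i(|\lambda_i|-a)j_i\le\Sigma(n)$. The coefficient of such a number is at most $(s+1)\prod_i\binom{2N_i+j_i}{j_i}$, and
\[
\log\binom{2N_i+j_i}{j_i}\le j_i\log\frac{O(n^{|\lambda_i|})}{j_i}\le(|\lambda_i|-a)\,j_i\log n+O(n^a)\,.\qedhere
\]
\end{proof}

The lower bound rests on the following estimate, which applies to all non-zero polar degrees at once.

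\begin{lemma}\label{lem: exchange}
Let $\cL'$ be an embedding space on $Y'$, and let $\cL_1,\dots,\cL_\ell$ be finite-dimensional spaces of regular functions on $Y'$ containing $1$. Suppose that we can choose $j_i$ elements in each $\cL_i$ so that all the chosen elements are algebraically independent. Let $W_i$ be vector spaces of dimensions $N_i$, and consider $\cM=\cL'+\sum_i\cL_i\otimes W_i^*$ on $Y'\times\prod_iW_i$. If $\mu_j(\cL')\neq0$, then
\[
\mu_j(\cM)\ge\prod_i\binom{N_i}{j_i}\,.
\]
\end{lemma}

\begin{proof}
Let $Y'\subset\C^{N'}$ have dimension $D'$, and set $k=D'+\sum_iN_i-j$. In \eqref{eq: system}, take general $g_l\in\cM$ and $f_l=f_l'+\eta\langle e_l,u\rangle$. Here $u\in\prod_iW_i$, while $f_l'\in\cL'$ and $e_l\in\bigoplus_i\cL_i\otimes W_i^*$ are general. Divide the derivatives along $u$ by $\eta$ and let $\eta\to0$. With $y_0=1$, the limit system is
\[
g_1=\dots=g_k=0\,,\qquad\sum_ly_l\,df'_l=0\,,\qquad\sum_ly_l\,e_l=0\,.
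\]
Its simple solutions persist for small $\eta$, so their number is at most $\mu_j(\cM)$.

Choose $\widetilde Y'$ as in \eqref{eq: chern}, in such a way that each $\cL_i$ generates a line bundle $L_i$. Set $\mathcal E=\bigoplus_iL_i^{\oplus N_i}$. The space $\cM$ generates the tautological class $\zeta$ of the bundle of rank one quotients of $H\oplus\mathcal E$. The pairs $(df'_l,e_l)$ are general elements of a space generating $T^*\oplus\mathcal E$. Hence the limit system has $\int c_j(T^*\oplus\mathcal E)\,\zeta^k$ solutions, all simple. Pushing forward to $\widetilde Y'$ gives
\begin{equation}\label{eq: positive sum}
\mu_j(\cM)\ge\sum_{p,q\in\mathbb N^\ell}\ \prod_i\binom{N_i}{p_i}\binom{N_i+q_i-1}{q_i}\int_{\widetilde Y'}c_{j-|p|}(T^*)\,H^{D'-j-|q|}\prod_iL_i^{p_i+q_i}\,.
\end{equation}
As in \eqref{eq: chern}, each integral equals the non-negative number $H^{D'-j-|q|}H'^{\,N'-D'+j-|p|}\prod_iL_i^{p_i+q_i}$ on the conormal variety $\cN'$ of $Y'$.

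Since $\mu_j(\cL')\ne0$, the function field of $\cN'$ has a transcendence basis consisting of $D'-j$ coordinates of $x$ and $N'-D'+j$ coordinates of $\xi$. Use elements of this basis to complete the chosen elements of the $\cL_i$ to another transcendence basis. Exactly $\sum_ij_i$ elements of the first basis are left unused. Choose $p$ and $q$ with $p_i+q_i=j_i$, so that $|p|$ and $|q|$ are the numbers of unused coordinates of $\xi$ and of $x$, respectively. The corresponding integral in \eqref{eq: positive sum} is at least $1$. Its coefficient is at least $\prod_i\binom{N_i}{p_i}\binom{N_i}{q_i}\ge\prod_i\binom{N_i}{j_i}$.
\end{proof}

\begin{proposition}\label{prop: lower}
Fix $\varepsilon>0$ with $\ell\varepsilon<1$, and set $n_0=n-\ell\lfloor\varepsilon n\rfloor$. Every non-zero polar degree of $\cL(V)$ satisfies
\[
\log\mu_j(\cL(V))\ge\Sigma(n_0)\log n-O_\varepsilon(n^a)\,.
\]
\end{proposition}

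\begin{proof}
Split a basis of $V$ to get $V=V_0\oplus U_1\oplus\dots\oplus U_\ell$ with $\dim U_i=\lfloor\varepsilon n\rfloor$. On $Q(V)$ and $R(V)$ we use coordinates that are weight vectors for the diagonal torus. A weight of $R(V)$ involves at most $d$ basis vectors of $V$. Hence each coordinate $\psi^\alpha$ of $\psi$ depends on a bounded number of coordinates of $Q(V)$.

We first show that few of the $\psi^\alpha$ are needed to reach the Hessian rank $h=O(n^a)$. Fix a point where $h$ is attained. The elements of $\cL(V)$ that are critical there are spanned by affine-linear functions and by the functions $\psi^\alpha-l^\alpha$, for suitable linear $l^\alpha$. Some $h\times h$ minor of the Hessian is a non-zero form of degree $h$ in the coefficients of these generators. A monomial of this form involves at most $h$ generators. So the rank $h$ is attained by a function involving only a set $\Psi$ of at most $h$ of the $\psi^\alpha$.

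Let $W_i\subset S_{\lambda_i}U_i$ be the coordinate subspace given by the coordinates which do not occur in $\Psi$. Only $O(n^a)$ coordinates occur, and $|\lambda_i|>a$. Therefore $N_i\coloneqq\dim W_i\ge c_\varepsilon n^{|\lambda_i|}$ for large $n$, with $c_\varepsilon>0$. Write $B\times Q(V)=Y'\times W$ with $W=\prod_iW_i$. Let $\cL'$ be spanned by $1$, by the coordinates of $Y'$ and by $\Psi$. Its Hessian rank is at least $h$, so $\mu_j(\cL')\ne0$ for all $0\le j\le h$.

Consider the component of $\psi$ in $R_{\lambda_i}(V_0)\otimes S_{\lambda_i}U_i$. It is affine-linear on $W$. It has degree $|\lambda_i|$ in $U_i$ and degree zero in the other spaces $U_{i'}$. Hence its linear part is $\theta_i(z_0)\otimes u_i$, where $u_i\in W_i$ and $z_0\in Z(V_0)$ is the projection of $z$. Rescale $W$ by $\eta^{-1}$, multiply this component by $\eta$, and let $\eta\to0$. Only the linear part survives, and $\cL'$ is not affected. By Lemma \ref{lem: monotone}$(i)$,
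\[
\mu_j(\cL(V))\ge\mu_j\Bigl(\cL'+\sum_i\cL_i\otimes W_i^*\Bigr)\,,
\]
where $\cL_i$ is spanned by $1$ and the coordinates of $\theta_i(z_0)$. Now Lemma \ref{lem: exchange} applies with $j_i=t_i(n_0)-t_{i-1}(n_0)=O(n^a)$, and
\[
\log\binom{N_i}{j_i}\ge j_i\log\frac{N_i}{j_i}\ge(|\lambda_i|-a)\,j_i\log n-O_\varepsilon(n^a)\,.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm: main}
Let $\nu_n$ be either $\ED(X_n)$ or any non-zero polar degree of $X_n$, for instance $\deg(X_n)$ or $\deg(X_n^\vee)$. Then, uniformly in this choice,
\[
\log\nu_n=(\kappa+o(1))\binom na\log n\,.
\]
If $a=0$, then $\log\nu_n=\kappa\log n+O(1)$.
\end{theorem}

\begin{proof}
Combine Propositions \ref{prop: invariants}, \ref{prop: upper} and \ref{prop: lower}, and let $\varepsilon\to0$. If $a=0$, then $\Sigma(n_0)=\Sigma(n)=\kappa$ for large $n$, so a single value of $\varepsilon$ suffices.
\end{proof}

\begin{example}
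For the Segre variety $\PP^1\times\PP^{n-1}$ we have $a=0$ and $\kappa=1$. Its degree and the degree of its dual are $n$, and its generic ED degree is $4n-2$ \cite[\S4]{OSV}.
\end{example}

\begin{corollary}\label{cor: strength}
Let $r\ge1$ and $1\le e<d/2$. Let $X_n\subset S^d\C^n$ be the closure of the set of forms $g_1h_1+\dots+g_rh_r$ with $\deg g_i=e$. Then $a=e$ and $\kappa=r(d-2e)$.
\end{corollary}

\begin{proof}
The variety $X_n$ is swept out by linear spaces of codimension $O(n^e)$, obtained by fixing the $g_i$. Hessians vanish along these spaces, so $a\le e$. By Lemma \ref{lem: terracini}, $T_x$ is the part of degree $d$ of the ideal generated by the $g_i$ and the $h_i$ in $\mathrm{Sym}(\C^n\oplus U)$. The multiples of the $h_i$ have weight at most $e$, and the part of highest weight is $\langle g_1,\dots,g_r\rangle\otimes S^{d-e}U$. So, for $e<b\le d-e$, the $b$-th partial Gauss map records exactly the span of the $g_i$. Thus $\tau_b(n)\sim r\binom ne$ for these $b$, and $\tau_b=0$ for $b>d-e$. Proposition \ref{prop: invariants} now excludes $a<e$, and the value of $\kappa$ follows.
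\end{proof}

\section{The exponential rate and stabilization}\label{sec: exp}

Until \S\ref{sec: consequences} we assume $\kappa=0$ and $a\ge1$, and we fix a real number $t\ge0$. Set $Z'\coloneqq B\times Q_{<a}$. For $z\in Z'(V)$, let $\cL_z$ be the restriction of $\cL(V)$ to the fiber over $z$.

\subsection{Freezing the variables of low degree}

We first show that the variables of $Z'$ do not contribute to the leading term. The argument is a variant, for polar degrees, of the count of sections behind Siu's inequality \cite[Theorem 2.2.15]{Laz}.

\begin{lemma}\label{lem: freezing}
For general $z\in Z'(V)$ we have $\log\pol_t(\cL(V))\le\log\pol_t(\cL_z)+O_t(n^{a-1}\log n)$.
\end{lemma}

\begin{proof}
Let $Y\subset\C^N$ be the graph of $\psi$, let $D=\dim Y$, and let $s=\dim Z'(V)=O(n^{a-1})$. Below, $c$ is a large constant independent of $n$. Let $\cR$ be the variety of pairs $(x,\xi)$ such that $\xi$ vanishes on the tangent space at $x$ of the fiber of $Y\to Z'(V)$. It has dimension $N+s$, and its fiber over $z$ is the conormal variety $\cN_z$ of the fiber of $Y$. Set
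\[
r_j\coloneqq\int_{\overline\cR}H^{D-j}H'^{\,N+s-D+j}\,.
\]
The conormal variety of $Y$ has codimension $s$ in $\cR$. It is cut out there by the $s$ derivatives along $Z'(V)$, which have bidegree at most $(c,1)$ after clearing denominators. By B\'ezout's Theorem,
\begin{equation}\label{eq: freeze1}
\mu_j(\cL(V))\le\int_{\overline\cR}H^{D-j}H'^{\,N-D+j}(cH+H')^s\le(c+1)^s\max_{j-s\le i\le j}r_i\,.
\end{equation}

Since $Y$ is a graph, $\cR\cong Z'(V)\times\C^N$, and all coordinates of $x$ and $\xi$ have degree at most $c$ in $z$. Fix positive integers $p,q$. Let $\mathcal A_k$ be the space of functions on $\cR$ of degree at most $pk$ in $x$ and at most $qk$ in $\xi$. These have degree at most $c(p+q)k$ in $z$. The functions of such degree on $Z'(V)$ form a space of dimension $\delta_k\sim\deg B\,(c(p+q)k)^s/s!$ as $k\to+\infty$. Hence an element of $\mathcal A_k$ is determined by its restrictions to $\delta_k$ general fibers, and $\dim\mathcal A_k\le\delta_k\dim\mathcal A_k|_{\cN_z}$. Comparing leading terms in $k$ gives
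\begin{equation}\label{eq: volumes}
\int_{\overline\cR}(pH+qH')^{N+s}\le\Gamma\,(p+q)^s\int_{\overline{\cN_z}}(pH+qH')^N\,,\qquad\Gamma\coloneqq c^s\binom{N+s}s\deg B\,.
\end{equation}
By homogeneity and continuity, this holds for all real $p,q>0$.

Both sides of \eqref{eq: volumes} are binary forms of degree $N+s$ with non-negative coefficients. The bidegrees of the irreducible variety $\cN_z$ form a log-concave sequence with no internal zeros, by the Khovanskii--Teissier inequalities \cite[Theorem 21]{Huh}. Hence so do the coefficients of the right-hand side. Each of its non-zero terms is therefore the largest one for some value of $p/q$, and its zero coefficients lie at the two ends. It follows that every coefficient on the left is at most $N+s+1$ times the corresponding coefficient on the right. Taking the coefficient of $p^{D-j}$ and using Vandermonde's identity, we get
\begin{equation}\label{eq: freeze2}
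r_j\le(N+s+1)\,\Gamma\max_{j-s\le i\le j}\mu_i(\cL_z)\,.
\end{equation}
Now combine \eqref{eq: freeze1} and \eqref{eq: freeze2}. The claim follows because $N=O(n^d)$, and $t^j\le\max(1,t)^{2s}\,t^i$ for $j-2s\le i\le j$.
\end{proof}

\subsection{The free model}

Write $Q_a=\bigoplus_\lambda E_\lambda\otimes S_\lambda$, where $\lambda$ ranges over the partitions of $a$, and set $k_\lambda\coloneqq\dim E_\lambda$. For $z\in Z'$ and $u\in Q_a$, expand
\[
\psi_0(z,u)=\sum_{p=0}^d\psi^{(p)}(z;u,\dots,u)\,,
\]
with $\psi^{(p)}$ symmetric and multilinear. For each list $\bl=(\lambda_1,\dots,\lambda_p)$ of partitions of $a$ with $2\le p\le d$, Lemma \ref{lem: polarization} attaches to $\psi^{(p)}$ a linear map
\[
\theta_\bl(z)\colon E_{\lambda_1}\otimes\dots\otimes E_{\lambda_p}\to R_\bl(V)\,.
\]
Let $C_\bl(z)\subset E_{\lambda_1}^*\otimes\dots\otimes E_{\lambda_p}^*$ be the image of its transpose. It does not change when $V$ is enlarged.

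\begin{definition}[{\bf Free model}]
Let $C=(C_\bl)$ be a collection of subspaces as above, and let $W=(W_\lambda)$ be arbitrary vector spaces. A multilinear form on $\bigoplus_\lambda E_\lambda\otimes W_\lambda$ is {\it admissible} if it has the shape
\[
F(u^1,\dots,u^p)=\langle c\otimes\omega\,,\,u^1_{\lambda_1}\otimes\dots\otimes u^p_{\lambda_p}\rangle\,,\qquad c\in C_\bl\,,\quad\omega\in W_{\lambda_1}^*\otimes\dots\otimes W_{\lambda_p}^*\,.
\]
The {\it free model} $\cF_C(W)$ is the embedding space spanned by the affine-linear functions and by the functions $F(u,\dots,u)$ with $F$ admissible. When $W_\lambda=M_\lambda\otimes\C^w$ for all $\lambda$, we write $\cF_C(w)$.
\end{definition}

By Proposition \ref{prop: invariants}, the maps $\psi_1,\dots,\psi_\ell$ become linear once $z\in Z'(V)$ is fixed. So Lemma \ref{lem: polarization} gives
\begin{equation}\label{eq: inclusion}
\cL_z\subset\cF_{C(z)}\bigl((S_\lambda V)_\lambda\bigr)\boxplus\Aff\,.
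\end{equation}
For large $n$, the assignment $z\mapsto C(z)$ is a rational map from $Z'(\C^n)$ to a fixed product of Grassmannians. The closures of the images are irreducible and increase with $n$. Hence they equal a fixed variety $\Omega$ for all $n\ge n_1$. For each $w$, the polar degrees of $\cF_C(w)$ are constant on a dense open subset of $\Omega$. We fix a very general point $z_0\in Z'(\C^{n_1})$, so that $C(z_0)$ lies in all these open sets, and we write $\cF\coloneqq\cF_{C(z_0)}$.

Set $m_t(w)\coloneqq\max_j\mu_j(\cF(w))\,t^j$. This sequence is supermultiplicative by Lemma \ref{lem: monotone}, and at most exponential by B\'ezout's Theorem. By Fekete's Lemma we may define
\begin{equation}\label{eq: rho}
\rho_t\coloneqq\sup_w\,m_t(w)^{1/w}=\lim_{w\to+\infty}\pol_t(\cF(w))^{1/w}\,.
\end{equation}
By Lemma \ref{lem: a} and Proposition \ref{prop: invariants}, the map $\psi_0$ is not affine-linear on $Q_a$. So $\cF(d)$ contains a non-linear function, and $\rho_t\ge\rho_0>1$.

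To find copies of the free model inside $X_n$ we need a combinatorial lemma. Let $\cH$ be a family of $a$-subsets of $[n]$. An {\it induced matching} is a set of pairwise disjoint members of $\cH$ whose union contains no other member of $\cH$. The proof below is the usual counting argument for quasirandom hypergraphs. For graphs, much stronger results are known \cite{AMS}.

\begin{lemma}\label{lem: matchings}
Fix $a$ and $l$. There are families $\cH$ of $(1-o(1))\binom na$ $a$-subsets of $[n]$ that can be partitioned into induced matchings of size $l$.
\end{lemma}

\begin{proof}
The case $a=1$ is clear, so let $a\ge2$. Fix $\varepsilon>0$, and color each $a$-subset red independently with probability $\varepsilon$. For ${\bf i}\in[n]^a$ with distinct entries, let $\chi({\bf i})$ be $1-\varepsilon$ if they form a red set, and $-\varepsilon$ otherwise. Set $\chi=0$ on the other tuples. With probability tending to $1$, there are at most $2\varepsilon\binom na$ red sets, and
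\begin{equation}\label{eq: quasirandom}
\Bigl|\sum_{\bf i}\chi({\bf i})\,\phi_1({\bf i})\cdots\phi_a({\bf i})\Bigr|\le n^{a-1/4}
\end{equation}
for all functions $\phi_k\colon[n]^a\to\{0,1\}$ such that $\phi_k$ does not depend on $i_k$. Indeed, there are $2^{an^{a-1}}$ choices of the $\phi_k$, and by Hoeffding's inequality each fails with probability at most $2\exp(-cn^{a-1/2})$, with $c>0$. Fix such a coloring.

Let $\mathcal G$ be any family of at least $\varepsilon\binom na$ sets. We count the tuples in $[n]^{al}$ whose $l$ consecutive blocks of length $a$ form members of $\mathcal G$, and whose other $q=\binom{al}a-l$ subtuples of length $a$ form red sets. Replace the $q$ indicator functions of redness by $\varepsilon$, one at a time. Once the entries outside the subtuple in question are fixed, every other factor is independent of at least one entry of that subtuple. By \eqref{eq: quasirandom}, each replacement changes the count by $o(n^{al})$. The count is thus $\varepsilon^q(a!\,|\mathcal G|)^l+o(n^{al})$, and for large $n$ one of these tuples has distinct entries.

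So $\mathcal G$ contains $l$ disjoint sets such that all other $a$-subsets of their union are red. Remove such matchings from the family of non-red sets until fewer than $\varepsilon\binom na$ sets remain. The removed sets form a family $\cH$ of size at least $(1-3\varepsilon)\binom na$. It contains no red set, so all the removed matchings are induced.
\end{proof}

\begin{proposition}\label{prop: limit}
We have $\lim_{n\to+\infty}\pol_t(\cL(\C^n))^{1/\binom na}=\rho_t$.
\end{proposition}

\begin{proof}
Choose $w\sim\binom na$ with $f^\lambda w\ge\dim S_\lambda\C^n$ for all $\lambda$. By \eqref{eq: inclusion} and Lemma \ref{lem: monotone}, we have $\pol_t(\cL_z)\le\pol_t(\cF(w))$ for general $z$. By Lemma \ref{lem: freezing}, the upper limit is at most $\rho_t$.

For the lower limit, fix $w$ and $g>2d$, and let $V=\C^{n_1}\oplus\C^n$. Take $\cH$ as in Lemma \ref{lem: matchings}, with $l=gw$. We proceed in two steps.

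\smallskip
\noindent{\bf A linear section.} For an $a$-subset $I\subset[n]$, the weight space of $Q_a(\C^n)$ whose weight is the indicator vector of $I$ is a copy of $\bigoplus_\lambda E_\lambda\otimes M_\lambda$. We restrict $\cL(V)$ to the locus where $z=z_0$, the variables of $Q_{>a}$ vanish, and $u=\sum_{I\in\cH}u_I$ with $u_I$ in the weight space of $I$. Call this restriction $\cM$. Its polar degrees are at most those of $\cL(V)$, by Lemma \ref{lem: monotone}$(ii)$.

Let $I_1,\dots,I_p$ be distinct members of one matching, with $p\ge2$. Since the matching is induced, their union has only one partition into members of $\cH$. Hence the component of $\psi_0$ whose weight, for the torus of $\C^n$, is the indicator vector of this union equals $p!\,\psi^{(p)}(z_0;u_{I_1},\dots,u_{I_p})$. The sets $I_i$ are disjoint. So, by Lemma \ref{lem: polarization}, the isotypic part of type $\bl$ of this component is
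\[
p!\,(\theta_\bl(z_0)\otimes\mathrm{id})(u_{I_1,\lambda_1}\otimes\dots\otimes u_{I_p,\lambda_p})\,.
\]
Divide the matching into $g$ groups of $w$ sets. Collect the variables of the $\gamma$-th group in a vector $u^{(\gamma)}\in\bigoplus_\lambda E_\lambda\otimes M_\lambda\otimes\C^w$. We have shown that
\begin{equation}\label{eq: offdiagonal}
F(u^{(\gamma_1)},\dots,u^{(\gamma_p)})\in\cM\quad\text{for admissible $F$ and distinct $\gamma_1,\dots,\gamma_p\in[g]$}\,.
\end{equation}

\smallskip
\noindent{\bf A degeneration.} It remains to produce the values of $F$ at equal arguments. Make the invertible change of variables $v_\beta=\sum_\gamma\gamma^\beta u^{(\gamma)}$ for $\beta\in[g]$. Expand the Dyson product
\[
\Delta(x_1,\dots,x_p)\coloneqq\prod_{i\ne j}(1-x_i/x_j)=\sum_\alpha c_\alpha x^\alpha\,.
\]
Its exponents satisfy $\sum_i\alpha_i=0$ and $|\alpha_i|<p$. It is the product of the Vandermonde determinants in the $x_i$ and in the $x_i^{-1}$, so $c_0=p!$. For $d<\beta\le g-d$ we have
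\[
\sum_\alpha c_\alpha\,F(v_{\beta+\alpha_1},\dots,v_{\beta+\alpha_p})=\sum_{\gamma_1,\dots,\gamma_p}(\gamma_1\cdots\gamma_p)^\beta\,\Delta(\gamma_1,\dots,\gamma_p)\,F(u^{(\gamma_1)},\dots,u^{(\gamma_p)})\,.
\]
Since $\Delta$ vanishes when two arguments coincide, this function lies in $\cM$ by \eqref{eq: offdiagonal}. Now rescale each $v_\beta$ by $\eta^{\beta^2}$. The term indexed by $\alpha$ is multiplied by $\eta^{p\beta^2+\sum_i\alpha_i^2}$. After division by $\eta^{p\beta^2}$, the function tends to $p!\,F(v_\beta,\dots,v_\beta)$ as $\eta\to0$.

Doing this for all matchings at once, we obtain $g-2d$ copies of $\cF(w)$ for each matching, in disjoint sets of variables. By Lemma \ref{lem: monotone},
\[
\log\pol_t(\cL(V))\ge\frac{|\cH|}{gw}\,(g-2d)\log m_t(w)\,.
\]
Let $n\to+\infty$, then $g\to+\infty$, and finally take the supremum over $w$.
\end{proof}

\subsection{The value of the rate}

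Points of the free model are built from boundedly many vectors. We may therefore study it by collapsing a bundle over a product of Grassmannians, in the manner of Kempf \cite{Kem}. Set $G\coloneqq\prod_\lambda\GL(k_\lambda)$.

\begin{proposition}\label{prop: algebraic}
If $t$ is algebraic, then so is $\rho_t$.
\end{proposition}

\begin{proof}
The free model embeds $\bigoplus_\lambda E_\lambda\otimes W_\lambda$ as a subvariety $Y(W)\subset J(W)$, where $J$ is a polynomial functor in the spaces $W_\lambda$. Let $\dim W_\lambda=f^\lambda w\ge k_\lambda$. A general point of $Y(W)$ lies in $Y(A)$ for a unique point $A=(A_\lambda)$ of $\mathbb G=\prod_\lambda\mathrm{Gr}(k_\lambda,W_\lambda)$. Choose complements $W=A\oplus W'$, and let $J_\lambda(A)\otimes W'_\lambda$ be the part of $J(W)$ which is linear in $W'_\lambda$ and involves no other summand of $W'$. The tangent space of $Y(W)$ at a point of $Y(A)$ is $T_0\oplus\bigoplus_\lambda K_\lambda\otimes W_\lambda'$. Here $T_0$ is the tangent space of $Y(A)$, and $K_\lambda\subset J_\lambda(A)$ does not depend on $W'$.

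Take a smooth projective $G$-equivariant compactification $\widetilde Y$ of $Y((\C^{k_\lambda})_\lambda)$, to which the map to projective space and the subbundles $T_0$ and $K_\lambda$ extend. It does not depend on $w$. The associated bundle $\mathcal Y\to\mathbb G$ with fiber $\widetilde Y$ is birational to $Y(W)$. On $\mathcal Y$ the tangent spaces extend to a subbundle $T$, with an exact sequence
\[
0\to T_0\to T\to\bigoplus_\lambda K_\lambda\otimes(W_\lambda/A_\lambda)\to0\,.
\]
Writing $c_t$ for the Chern polynomial, \eqref{eq: chern} gives
\[
\pol_t(\cF(w))=\int_{\mathcal Y}\alpha\,\beta^w\,,\qquad\alpha=\frac{c_t(T_0^*)}{(1-H)\prod_\lambda c_t(K_\lambda^*\otimes A_\lambda^*)}\,,\qquad\beta=\prod_\lambda c_t(K_\lambda^*)^{f^\lambda}\,.
\]
Integration along the fibers of $\mathcal Y\to\mathbb G$ is equivariant integration over $\widetilde Y$, evaluated at the Chern roots $x_{\lambda,i}$ of the bundles $A_\lambda^*$. Let $\Phi(x,y)$ be the equivariant integral of $\alpha/(1-y\beta)$. It is a power series with algebraic coefficients. By the localization formula \cite{AB}, it is also a rational function. The integration formula for Grassmannians \cite{Mar} shows that, for large $w$, the number $\pol_t(\cF(w))$ is the coefficient of $y^w\prod_{\lambda,i}x_{\lambda,i}^{f^\lambda w-1}$ in
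\[
\Phi(x,y)\prod_\lambda\frac1{k_\lambda!}\prod_{i\ne j}(x_{\lambda,i}-x_{\lambda,j})\,.
\]
Up to finitely many terms, $\sum_w\pol_t(\cF(w))\,y^w$ is therefore the diagonal of a rational function. By \cite{Lip}, it satisfies a linear differential equation with coefficients in $\overline{\mathbb Q}[y]$. By \eqref{eq: rho} and Pringsheim's Theorem, $1/\rho_t$ is a singular point of this series. So it is a root of the leading coefficient of the equation.
\end{proof}

Propositions \ref{prop: limit} and \ref{prop: algebraic}, for $t=0$ and $t=1$, give the main result of this section.

\begin{theorem}\label{thm: exponential}
Assume $\kappa=0$ and $a\ge1$. As $n\to+\infty$, the $\binom na$-th roots of $\deg(X_n)$ and of $\ED(X_n)$ converge to $\rho_0$ and $\rho_1$, respectively. These numbers are algebraic, and $1<\rho_0\le\rho_1$.
\end{theorem}

The rate $\rho_0$ has a description in the style of the Kazarnovskii--Brion degree formulas. Let $\cF(W)^l$ be the span of the products of $l$ elements of $\cF(W)$. By Cauchy's formula,
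\[
\cF(W)^l\cong\bigoplus_\nu(S_\nu W^*)^{\oplus e_l(\nu)}\,,\qquad e_l(\nu)\le\dim S_\nu E\,.
\]
Here $\nu=(\nu_\lambda)$ is a tuple of partitions, $\nu_\lambda$ has at most $k_\lambda$ parts, and $S_\nu W=\bigotimes_\lambda S_{\nu_\lambda}W_\lambda$. The multiplicities $e_l(\nu)$ do not depend on $W$. The closure $\Pi$ of the set $\{\nu/l\mid e_l(\nu)\ne0\}$ is a rational polytope, the {\it moment polytope} of the free model \cite{Bri}.

\begin{proposition}\label{prop: polytope}
Let $K=\sum_\lambda k_\lambda f^\lambda$. Then
\[
\rho_0=\max_{x\in\Pi}\ \prod_\lambda\prod_{i=1}^{k_\lambda}\left(\frac{K\,x_{\lambda,i}}{f^\lambda}\right)^{f^\lambda}.
\]
\end{proposition}

\begin{proof}
Let $\dim W_\lambda=f^\lambda w>k_\lambda$, and set $D=Kw$ and $K'=\sum_\lambda k_\lambda^2$. The degree $\mu_0(\cF(w))$ is the limit of $D!\dim\cF(W)^l/l^D$ as $l\to+\infty$. The formulas of Weyl and Cauchy give
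\[
\dim S_\nu W=\dim S_\nu E\prod_{\lambda}\prod_{i\le k_\lambda<j\le f^\lambda w}\frac{\nu_{\lambda,i}+j-i}{j-i}\,,\qquad\sum_{|\nu|\le L}(\dim S_\nu E)^2=\binom{L+K'}{K'}\,.
\]
Define
\[
\phi_w(x)\coloneqq\frac{D!}{K'!}\prod_{\lambda,i}\frac{(k_\lambda-i)!}{(f^\lambda w-i)!}\,x_{\lambda,i}^{f^\lambda w-k_\lambda}\,.
\]
Since $e_l(\nu)=0$ for $|\nu|>dl$, we get $\mu_0(\cF(w))\le d^{K'}\max_\Pi\phi_w$.

Conversely, let $\Theta\in\cF(W)^l$ be a highest weight vector of weight $\nu$, and let $\varepsilon>0$ be rational. For sufficiently divisible $q$, multiplication by $\Theta^q$ embeds the polynomials of degree at most $\varepsilon ql$ in $\cF(W)^{(1+\varepsilon)ql}$. Hence $e_{(1+\varepsilon)ql}(q\nu+\nu')\ge\dim S_{\nu'}E$ whenever $|\nu'|\le\varepsilon ql$. Also $\dim S_{q\nu+\nu'}E\ge\dim S_{\nu'}E$. Letting $q\to+\infty$, we get
\[
\mu_0(\cF(w))\ge\Bigl(\frac\varepsilon{1+\varepsilon}\Bigr)^{K'}\phi_w\Bigl(\frac\nu{(1+\varepsilon)l}\Bigr)\,.
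\]
By Stirling's formula, $\phi_w^{1/w}$ converges, uniformly on bounded sets, to the monomial in the statement. Let $w\to+\infty$ and then $\varepsilon\to0$.
\end{proof}

\subsection{Consequences and open questions}\label{sec: consequences}

\begin{corollary}\label{cor: powers}
Let $r,e\ge1$ and $k\ge2$. Let $X_n\subset S^{ke}\C^n$ be the closure of the set of forms $g_1^k+\dots+g_r^k$ with $\deg g_i=e$. Then $a=e$, $\kappa=0$ and $\rho_0=k^r$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem: terracini}, the part of highest weight of $T_x$ is $\bigoplus_ig_i^{k-1}S^eU$. Hence $Q_{>e}=0$ and $Q_e=E\otimes S^e$ with $\dim E=r$. Fix very general $g_i$, and let $u_i$ vary in $S^eU$. The points $\sum_i(g_i+u_i)^k$ all lie over the same point $z_0$ of $B\times Q_{<e}$. In a suitable basis of $E$, their coordinate in $Q_e(U)$ is $(u_1,\dots,u_r)$. Their part of weight $ke$ is $\sum_iu_i^k$. Therefore $a=e$ and $\kappa=0$, and $\cF(W)$ contains the coefficients of $\sum_iu_i^k\in S^kW$.

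Project this form along $W\to\C^r$ and take its discriminant, which has some degree $\delta$ in the coefficients. The result is a non-zero multiple of $\det(u_1,\dots,u_r)^{k\delta/r}$, so $(k/r,\dots,k/r)\in\Pi$. The elements of $\cF(W)$ have degree at most $k$, so $\Pi$ lies in the half-space $\sum_ix_i\le k$. Proposition \ref{prop: polytope} and the inequality of arithmetic and geometric means give $\rho_0=k^r$.
\end{proof}

\begin{corollary}\label{cor: stabilization}
The following are equivalent: $\deg(X_n)$ is bounded; $\ED(X_n)$ is bounded; $a=\kappa=0$. In this case, for $n\ge m$, the variety $X_n$ is linearly isomorphic to the product of $X_m$ and a linear space, and all its polar degrees stabilize.
\end{corollary}

\begin{proof}
If $(a,\kappa)\ne(0,0)$, both degrees tend to infinity by Theorems \ref{thm: main} and \ref{thm: exponential}. If $a=\kappa=0$, then $Z=B$, the map $\psi_0$ vanishes by naturality, and the $\theta_i$ are constant. So $\psi$ is a linear map independent of the point of $B$, and Lemma \ref{lem: monotone}$(iii)$ applies.
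\end{proof}

Two problems remain open. When $\kappa=0$, we only obtain an exponential upper bound for the degree of the dual variety. For the Segre variety $(\PP^{n-1})^{\times d}$ its rate is $(d-1)^d$ by \cite{OSV}, whereas $\rho_0=d^d$.

\begin{question}
Assume $\kappa=0$ and $a\ge1$. Does $\deg(X_n^\vee)^{1/\binom na}$ converge to an algebraic number?
\end{question}

The ED degree for the Frobenius inner product is at most the generic one, so our upper bounds apply to it. The lower bounds do not: it equals $2$ for $\PP^1\times\PP^{n-1}$, although $\kappa=1$.

\begin{question}
Suppose that the Frobenius ED degree of a real GL-variety is unbounded. Is its logarithm asymptotic to $c\,n^b$ or to $c\,n^b\log n$, for some $c>0$ and some integer $b$?
\end{question}

\begin{thebibliography}{DHOST}

\bibitem[AMS]{AMS} N.~Alon, A.~Moitra and B.~Sudakov, {\it Nearly complete graphs decomposable into large induced matchings and their applications}, J. Eur. Math. Soc. {\bf 15} (2013), 1575--1596.

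\bibitem[AB]{AB} M.~F.~Atiyah and R.~Bott, {\it The moment map and equivariant cohomology}, Topology {\bf 23} (1984), 1--28.

\bibitem[BDES]{BDES} A.~Bik, J.~Draisma, R.~H.~Eggermont and A.~Snowden, {\it The geometry of polynomial representations}, Int. Math. Res. Not. IMRN (2023); arXiv:2105.12621.

\bibitem[Bri]{Bri} M.~Brion, {\it Sur l'image de l'application moment}, Lecture Notes in Math. {\bf 1296}, Springer, 1987, 177--192.

\bibitem[Dra]{Dra} J.~Draisma, {\it Topological Noetherianity of polynomial functors}, J. Amer. Math. Soc. {\bf 32} (2019), 691--707.

\bibitem[DHOST]{DHOST} J.~Draisma, E.~Horobe\c t, G.~Ottaviani, B.~Sturmfels and R.~R.~Thomas, {\it The Euclidean distance degree of an algebraic variety}, Found. Comput. Math. {\bf 16} (2016), 99--149.

\bibitem[Gra]{Gra} G.~Graziani, {\it On the Euclidean distance degree of shallow polynomial networks}, arXiv:2601.16071.

\bibitem[Huh]{Huh} J.~Huh, {\it Milnor numbers of projective hypersurfaces and the chromatic polynomial of graphs}, J. Amer. Math. Soc. {\bf 25} (2012), 907--927.

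\bibitem[Kem]{Kem} G.~R.~Kempf, {\it On the collapsing of homogeneous bundles}, Invent. Math. {\bf 37} (1976), 229--239.

\bibitem[Laz]{Laz} R.~Lazarsfeld, {\it Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem[Lip]{Lip} L.~Lipshitz, {\it The diagonal of a D-finite power series is D-finite}, J. Algebra {\bf 113} (1988), 373--378.

\bibitem[Mar]{Mar} S.~Martin, {\it Symplectic quotients by a nonabelian group and by its maximal torus}, arXiv:math/0001002.

\bibitem[MRWW]{MRWW} L.~G.~Maxim, J.~I.~Rodriguez, B.~Wang and L.~Wu, {\it Linear optimization on varieties and Chern--Mather classes}, arXiv:2208.09073.

\bibitem[NR]{NR} U.~Nagel and T.~R\"omer, {\it Equivariant Hilbert series in non-noetherian polynomial rings}, J. Algebra {\bf 486} (2017), 204--245.

\bibitem[OSV]{OSV} G.~Ottaviani, L.~Sodomaco and E.~Ventura, {\it Asymptotics of degrees and ED degrees of Segre products}, Adv. in Appl. Math. {\bf 130} (2021), 102242.

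\bibitem[RS]{RS} A.~Rosana and O.~T.~P.~Schmidt, {\it Degree of tensor train varieties via integral geometry}, arXiv:2606.11847.

\end{thebibliography}

\end{document}
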